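\documentclass[preprint,amsmath,amssymb,floatfix]{revtex4}
\begin{document}

\title{Locating the percolation threshold of\\
(B$_2$O$_3$)$_{1-x}$(H$_2$O)$_x$ liquids and glasses from uncalibrated Raman lines}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Water cuts the covalent bridges of B$_2$O$_3$ until the network falls apart into finite molecules. An earlier Raman study placed this percolation threshold at $x=0.36$, where the line of the B$_3$O$_3$(OH)$_3$ trimer disappears. We show that in equilibrium the threshold is marked by a maximum instead. Let the finite molecules obey the law of mass action, with arbitrary equilibrium constants and arbitrary loops. Then the combination $I_t^{1+\gamma}/I_m^{3\gamma}$ of the trimer and monomer line intensities takes its largest value on an isotherm at the threshold, where $\gamma$ is the number of loops per boron atom in the largest molecules. This brackets the threshold without any intensity calibration. Likewise, a monomer maximum at $x=0.80$ confines the weight-average degree of polymerization there to between 9/7 and 4/3. For equally reactive hydroxyl groups the bracket closes to one composition, fixed by a slope condition that contains no equilibrium constant. With its ring constant taken from dry B$_2$O$_3$, this model gives a line of thresholds that runs from $x\approx0.50$ at 510 K to $x\approx0.39$ at 330 K.
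\end{abstract}

\maketitle

\section{Introduction}

Each water molecule that reacts with boron oxide replaces one B--O--B bridge by two hydroxyl groups. The mixtures (B$_2$O$_3$)$_{1-x}$(H$_2$O)$_x$ therefore pass from a covalent network to a solution of B(OH)$_3$. Their phase diagram is due to Kracek et al.\ \cite{kra}, and they can be quenched to glasses up to $x=0.50$ \cite{pat}. In the dry glass about three quarters of the boron atoms belong to boroxol rings \cite{uma,fer}. This fraction has been modeled statistically \cite{mic}, and it remains hard to reach in simulated quenches \cite{meh}.

Br\"uning et al.\ followed the molecular species across the whole composition range by Raman spectroscopy \cite{bru}. They found that the B(OH)$_3$ monomer line at 877 cm$^{-1}$ peaks near $x=0.80$. The B$_3$O$_3$(OH)$_3$ trimer line at 595 cm$^{-1}$ has a plateau for $0.4\le x\le0.7$ and disappears near $x=0.36$. They identified this last composition both with the bond percolation threshold and with the point where the sample becomes one macromolecule. Polyboric acid molecules have since been studied in aqueous solution \cite{zhu}, but we know of no later determination of the threshold.

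Theories of gelation usually compute the threshold from assumed reaction probabilities. Flory and Stockmayer treated molecules without loops \cite{flo,sto}, and ring formation was added later \cite{jac,gor,sue}. In the loop-free theory the weight per unit of a large molecule is greatest at the gel point. Whittle related gelation more generally to the limit of convergence of the sum over molecular species \cite{whi}, and Steiner showed how the variation of a monomer concentration yields a weight-average size \cite{ste}.

Here we combine these ideas into relations that locate the threshold from the two Raman lines alone, for any set of equilibrium constants. We then solve a model of the Flory--Stockmayer type with boroxol rings, in which the relations become an exact criterion. The work is theoretical, and all experimental numbers are taken from the literature.

\section{Theoretical Methods}

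We take boron to be three-coordinated, with at most one bridge between any two boron atoms. A molecule with $n$ boron atoms and $c$ independent loops has $b=n-1+c$ bridges and $3n-2b=n+2-2c$ hydroxyl groups. Its formula is thus
\begin{equation}
({\rm HBO_2})_n({\rm H_2O})_{1-c},\qquad 0\le c\le n/2+1 .
\label{formula}
\end{equation}
The monomer has $(n,c)=(1,0)$ and the trimer has $(3,1)$. Water is included as $(0,0)$, with $b=-1$. Per boron atom, the sample contains $h$ hydroxyl groups, $w$ water molecules, and
\begin{equation}
r=\frac{x}{1-x}=h+2w
\label{balance}
\end{equation}
hydrogen atoms. The boron concentration is $\rho$, and $f$ is the fraction of boron in boroxol rings. A sample with an infinite molecule is called a gel, and the finite molecules form the sol.

Our basic assumption is that, at fixed temperature, the concentration of each finite species $i$ obeys the law of mass action,
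\begin{equation}
C_i(x)=K_i\,z(x)^{n_i}\,y(x)^{1-c_i}.
\label{mass}
\end{equation}
The constants $K_i$ do not depend on $x$ and are otherwise arbitrary. They may contain any ring strain and any effect of one bond on the reactivity of another. Equation (\ref{mass}) does not require an ideal solution. An excess chemical potential that is linear in $n$ and $1-c$ is absorbed into $z$ and $y$, however it depends on $x$. The Flory--Huggins solution is an example \cite{flo2}.

The monomer and trimer intensities, $I_m$ and $I_t$, are taken to be proportional to the respective concentrations, with unknown constant factors. Then $I_m\propto zy$ and $I_t\propto z^3$, so that
\begin{equation}
z\propto I_t^{1/3},\qquad y\propto I_m/I_t^{1/3}.
\label{zy}
\end{equation}
The two lines therefore determine how the concentration of every finite species varies with $x$. In particular, $y$ is proportional to the concentration of molecular water.

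At a percolation threshold $x_c$ the size distribution of the finite molecules has a power-law tail. We use only the weaker property that it is not bounded by any decaying exponential in $n$.

Where volumes are needed we take them to be additive, so that $\rho=\rho_0/(1+\beta r)$. Here $\beta$ is the ratio of the molar volumes of H$_2$O and B$_2$O$_3$. The values 19 and 38 cm$^3$/mol for hot water and the dry glass give $\beta=1/2$.

\section{Results for Arbitrary Equilibrium Constants}
\label{general}

Our main result is a maximum principle. {\it If Eq.\ (\ref{mass}) holds, there is a number $\gamma$ between 0 and 1/2 such that
\begin{equation}
Q_\gamma(x)=\ln z-\gamma\ln y=\frac13\ln\frac{I_t^{1+\gamma}}{I_m^{3\gamma}}+{\rm const}
\label{Q}
\end{equation}
assumes its largest value on the whole isotherm at $x_c$. The number $\gamma$ is the limiting ratio $c/n$ of the molecules that dominate the tail of the distribution at $x_c$.}

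To prove this, let $C(n,c;x)$ be the total concentration of molecules with given $n$ and $c$. For $n\ge1$ it cannot exceed $\rho(x)$. Since the tail at $x_c$ is not exponentially bounded, there is a sequence $n_j\to\infty$ along which $n_j^{-1}\ln\sum_cC(n_j,c;x_c)\to0$. By Eq.\ (\ref{formula}) the sum has at most $n_j/2+2$ terms. Its largest term, at $c=c_j$, therefore satisfies
\begin{equation}
n_j^{-1}\ln C(n_j,c_j;x_c)\to0 .
\label{tail}
\end{equation}
On a subsequence, $c_j/n_j$ converges to some $\gamma$ between 0 and 1/2. For any other composition $x$, sol or gel, Eq.\ (\ref{mass}) gives
\begin{equation}
C(n_j,c_j;x_c)\left[\frac{z(x)}{z(x_c)}\right]^{n_j}
\left[\frac{y(x)}{y(x_c)}\right]^{1-c_j}=C(n_j,c_j;x)\le\rho(x).
\end{equation}
Taking the logarithm, dividing by $n_j$, and using Eq.\ (\ref{tail}), we obtain $Q_\gamma(x)\le Q_\gamma(x_c)$, as claimed. The proof makes no tree approximation. If Eq.\ (\ref{mass}) holds only up to a factor between $e^{-\epsilon n}$ and $e^{\epsilon n}$, the same steps give $Q_\gamma(x)\le Q_\gamma(x_c)+2\epsilon$.

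The value of $\gamma$ need not be known. A branched molecule made entirely of boroxol rings has $c/n=1/3$, and we suppose that the large molecules at the threshold are no richer in loops than this. Suppose also that $y$ increases with $x$, which can be checked from Eq.\ (\ref{zy}). Let $I_t$ have a unique highest point at $x_t$, and let $I_t^4/I_m^3$ have one at $x_*$. {\it Then}
\begin{equation}
x_*\le x_c\le x_t .
\label{bracket}
\end{equation}
Indeed, if $x_c>x_t$, then $z$ is smaller and $y$ is larger at $x_c$ than at $x_t$, so $Q_\gamma(x_c)<Q_\gamma(x_t)$. If $x_c<x_*$, then $Q_\gamma=Q_{1/3}+(1/3-\gamma)\ln y$ is smaller at $x_c$ than at $x_*$. Both cases contradict the maximum principle. The upper bound does not use $\gamma\le1/3$.

Under the same conditions, for every $x>x_c$,
\begin{equation}
\frac{I_t(x_c)}{I_t(x)}\ge\left[\frac{y(x_c)}{y(x)}\right]^{3\gamma}\ge\frac{y(x_c)}{y(x)} .
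\label{drop}
\end{equation}
On the way to the threshold, the trimers can thus be depleted by no larger a factor than molecular water is. A steeper fall indicates that the threshold has already been passed.

This statement can be made quantitative. Let $I_t$ and $I_m$ change by factors $\tau$ and $\mu$ on going from a composition $x_1$ to a drier one, $x_2$, and suppose that $\tau^4\le\mu^3\le\tau$. {\it Then the fraction of the boron at $x_2$ that lies in finite molecules with $c\le n/3$ is at most}
\begin{equation}
\mu^{2/3}\,\tau^{1/9}\,\rho(x_1)/\rho(x_2).
\label{certificate}
\end{equation}
To see this, note that $y$ changes by the factor $\omega=\mu\tau^{-1/3}$, and that the hypothesis reads $\tau\le\omega\le1$. For $n\ge1$ and $c\le n/3$,
\begin{equation}
\frac{C_i(x_2)}{C_i(x_1)}=\left(\frac{\tau}{\omega}\right)^{n/3}\omega^{1+n/3-c}
\le\tau^{1/3}\omega^{2/3}=\mu^{2/3}\tau^{1/9}.
\end{equation}
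Summing with weights $n_iC_i(x_1)$, whose total is at most $\rho(x_1)$, gives Eq.\ (\ref{certificate}). If the only loops of the finite molecules are boroxol rings that share no boron atom, the rest of the boron is in the gel.

The monomer maximum also has an exact meaning. {\it Let $I_m$ peak at $x_m$, inside a range where the sample is a sol with an exponentially bounded size distribution, and let $\beta=1/2$. Then the weight-average number of boron atoms per molecule, $\bar n=\sum_i n_i^2C_i/\rho$, satisfies}
\begin{equation}
\frac27\,\frac{4x_m-3}{1-x_m}\le\bar n-1\le\frac13\,\frac{4x_m-3}{1-x_m}.
\label{nbar}
\end{equation}

For the proof, we measure volumes in units of that of water, so that species $i$ has the volume $v_i=3n_i/2+1-c_i$. The sum $\sum_iv_iC_i$, which includes water, is independent of $x$. The exponential bound allows us to differentiate it term by term. Equations (\ref{mass}) and (\ref{zy}) give $d\ln C_i=n_i\,d\ln I_m-b_i\,d\ln y$, and hence
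\begin{equation}
\Big(\sum_iv_in_iC_i\Big)\,d\ln I_m=\Big(\sum_iv_ib_iC_i\Big)\,d\ln y .
\end{equation}
At $x_m$ the left side vanishes. The factor $d\ln y$ does not, since otherwise all concentrations, and with them $x$, would be stationary. Separating the term for water, we find $w=\sum'v_ib_iC_i/\rho$, where the prime restricts the sum to borate molecules. Equation (\ref{balance}) with $h=3-2\sum'b_iC_i/\rho$ gives $w=(r-3)/2+\sum'b_iC_i/\rho$. Therefore
\begin{equation}
\frac{r-3}{2}={\sum_i}'(v_i-1)\,b_i\,\frac{C_i}{\rho}
={\sum_i}'\left[\frac32n_i(n_i-1)+c_i\Big(\frac{n_i}{2}+1-c_i\Big)\right]\frac{C_i}{\rho}.
\label{sumrule}
\end{equation}
The second term in the bracket lies between 0 and $n(n-1)/4$. It vanishes for $c=0$, which covers $n\le2$, and it equals the upper limit for the trimer. For $n\ge4$ it is at most $(n+2)^2/16<n(n-1)/4$. The right side of Eq.\ (\ref{sumrule}) is thus between $\frac32(\bar n-1)$ and $\frac74(\bar n-1)$, which proves Eq.\ (\ref{nbar}).

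Any polymerization therefore moves the monomer maximum above $x=3/4$, as observed. For $x_m=0.80$ we obtain $9/7\le\bar n\le4/3$. The fraction of boron outside monomers is at most $\bar n-1$, so at least two thirds of the boron is then monomeric. The main uncertainty is that of $x_m$: the values 0.78 and 0.82 would give $\bar n\approx1.17$ and 1.5.

\section{Results for Equal Reactivity}
\label{model}

To close the bracket (\ref{bracket}) we need a model. We regard the sample as $N$ nodes per unit volume, each with three arms. A fraction $\theta$ of the nodes are single boron atoms, and the rest are boroxol rings. Each arm independently ends in a hydroxyl group with probability $u$. Otherwise, with probability $p=1-u$, it forms a bridge to a randomly chosen arm. Then
\begin{equation}
\rho=N(3-2\theta),\qquad f=\frac{3(1-\theta)}{3-2\theta},\qquad h=3\nu u,
\qquad \nu\equiv\frac N\rho=1-\frac{2f}{3}.
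\end{equation}
The monomer and trimer concentrations are $C_m=N\theta u^3$ and $C_t=N(1-\theta)u^3$.

Two equilibria complete the model. The first is the hydrolysis of the bridges between nodes. We write its condition as $C_w\,(3Np/2)=(k/4)(3Nu)^2$, so that the water concentration is $C_w=3kNu^2/2p$. The second is $3\,{\rm B(OH)_3}\rightleftharpoons{\rm B_3O_3(OH)_3}+3\,{\rm H_2O}$. It makes $C_tC_w^3/C_m^3$ constant, which means that
\begin{equation}
N(1-\theta)=\kappa\,(\theta p)^3
\label{ring}
\end{equation}
with a ring constant $\kappa$. We define $g=u+ku^2/p$, $D=3-2\theta+3\beta g$, and $s=\kappa/\rho_0$. Hydrogen balance and volume additivity then give
\begin{equation}
r=\frac{3g}{3-2\theta},\qquad N=\frac{\rho_0}{D},\qquad 1-\theta=sD\,(\theta p)^3 .
\label{solution}
\end{equation}
Since $D\theta^3$ increases with $\theta$, the last equation has exactly one root between 0 and 1 for each $u$.

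The model satisfies Eq.\ (\ref{mass}) with $z=\theta pu$ and $y=Nu^2/p$. A finite molecule with $j$ single nodes and $c$ rings has $j+c-1$ bridges between nodes and $j+c+2$ hydroxyl groups. Up to a combinatorial factor, its concentration is $y\,(\theta pu)^j[(1-\theta)pu]^c$. By Eq.\ (\ref{ring}) this equals $\kappa^cz^{j+3c}y^{1-c}$.

The probability $q$ that an arm leads to a finite branch is the smallest root of $q=u+pq^2$ \cite{flo}. A gel therefore exists for $u<1/2$, and the sol then holds the fraction $(u/p)^3$ of the boron. Setting $u=1/2$ in Eq.\ (\ref{solution}) gives the threshold,
\begin{equation}
x_c=\frac{3(1+k)}{9+3k-4\theta_c},\qquad
8(1-\theta_c)=s\,\theta_c^3\left[3-2\theta_c+\tfrac32\beta(1+k)\right].
\label{xc}
\end{equation}
For small $k$ it moves from 3/5 to 1/3 as the ring constant increases.

The threshold can also be found without knowing $k$, $\kappa$, or $\beta$. {\it Wherever $I_m$ increases with $x$, the model is a gel if and only if}
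\begin{equation}
S\equiv\frac{d\ln I_t}{d\ln I_m}>\frac{3(3-2h)}{9-2h},
\label{criterion}
\end{equation}
{\it with equality only at the threshold.} At the threshold $h=r/(1+k)$. For small $k$ the condition for $x_c$ is therefore
\begin{equation}
S(x_c)=\frac{3(3-5x_c)}{9-11x_c}.
\label{simple}
\end{equation}

To derive this, we denote derivatives with respect to $u$ by primes. Differentiating Eq.\ (\ref{ring}) and $N=\rho_0/D$ gives
\begin{equation}
(\ln N)'=E\theta'-\frac3p=\frac{2\theta'-3\beta g'}{D},\qquad
E=\frac{3-2\theta}{\theta(1-\theta)} .
\label{diff}
\end{equation}
Eliminating $\theta'$ yields
\begin{equation}
(\ln N)'=\frac{3\delta/p-3\beta g'/D}{1-\delta},\qquad \delta=\frac{2}{DE}.
\end{equation}
The identity $(3-2\theta)^2-12\theta(1-\theta)=(3-4\theta)^2$ shows that $\delta\le(3-2\theta)/6D\le1/6$. It follows that $3\beta g/D\le1-6\delta<1-\delta$. Moreover $0<g'/g\le2/u+1/p$. Hence
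\begin{equation}
-\frac2u-\frac1p\le-\frac{g'}{g}<(\ln N)'<\frac{3}{5p}.
\label{ineq}
\end{equation}
These bounds have two consequences. First, $\theta'>-g'/(gE)$ and $2/[E(3-2\theta)]\le1/6$, so that $(\ln r)'>5g'/6g>0$. Thus $u$ increases with $x$. Second, the quantity
\begin{equation}
\Lambda=pu\,(\ln y)'=2-u+pu\,(\ln N)'
\end{equation}
lies strictly between 0 and 2.

Since $f/3=1/(E\theta)$, the first equality in Eq.\ (\ref{diff}) can be written as $(f/3)(\ln N)'=\theta'/\theta-f/p$. Inserting it into the derivatives of $z$ and $y$ gives $(\ln z)'-(f/3)(\ln y)'=\nu(1/u-1/p)$, or
\begin{equation}
\sigma\equiv\frac{d\ln z}{d\ln y}=\frac f3+\frac{\nu(1-2u)}{\Lambda}.
\label{sigma}
\end{equation}
With $f/3=(1-\nu)/2$ and $h=3\nu u$ this becomes
\begin{equation}
\sigma-\left(\frac12-\frac h3\right)=\nu\,(1-2u)\left(\frac1\Lambda-\frac12\right).
\end{equation}
The right side has the sign of $1-2u$, so it is positive exactly in the gel. Finally, $S=3\sigma/(1+\sigma)$ is an increasing function of $\sigma$ for $1+\sigma>0$, which is the range where $I_m$ increases with $x$. This proves Eq.\ (\ref{criterion}).

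Equation (\ref{sigma}) gives $\sigma=f/3$ at the threshold, in agreement with the maximum principle for $\gamma=f/3$. The limits $\kappa\to0$ and $\kappa\to\infty$ give $\gamma\to0$ and $\gamma\to1/3$, so both ends of the bracket (\ref{bracket}) are approached. The equation also shows that $\sigma>0$ for $u\le1/2$. For all values of the constants, the trimer concentration thus rises with $x$ throughout the gel range and is still rising at $x_c$.

We now fix the constants. For dry B$_2$O$_3$ we have $p=1$, and the ring fraction $f=0.75$ \cite{uma,fer} corresponds to $\theta=1/2$ and $s=2$. We assign this value to the glass transition temperature of the dry oxide, about 540 K. At other temperatures we use
\begin{equation}
s(T)=2\exp\left[(3000\,{\rm K})\left(\frac1T-\frac{1}{540\,{\rm K}}\right)\right],
\label{sT}
\end{equation}
which corresponds to a ring stabilization of about 25 kJ/mol \cite{wal,fer}. The liquidus near $x=0.5$ lies at about 510 K \cite{kra}, so very little extrapolation is needed there. For the hydrolysis constant we take $k=0.04$. With this value Eq.\ (\ref{solution}) places the maximum of $C_m$ at $p\approx0.08$ and $x=0.80$, for $s$ between 2 and 7. The reported threshold has not been used in fixing either constant. Table \ref{line} lists the results.

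\begin{table}[t]
\caption{Percolation threshold from Eqs.\ (\ref{xc}) and (\ref{sT}) for $k=0.04$ and $\beta=1/2$. The last column is the fraction of boron in finite molecules at $x=0.36$.}
\label{line}
\begin{center}
\begin{tabular}{c|c|c|c|c|c}
$T$ (K) & $s$ & $\theta_c$ & $f$ at $x_c$ & $x_c$ & Sol fraction at $x=0.36$\\ \hline\hline
540 & 2.0 & 0.755 & 0.49 & 0.512 & 0.10\\
510 & 2.8 & 0.707 & 0.55 & 0.496 & 0.12\\
450 & 6.1 & 0.591 & 0.67 & 0.462 & 0.19\\
400 & 14  & 0.474 & 0.77 & 0.432 & 0.29\\
330 & 69  & 0.295 & 0.88 & 0.393 & 0.53
\end{tabular}
\end{center}
\end{table}

At 510 K, varying the ring fraction of the dry glass from 0.65 to 0.80 moves $x_c$ from 0.53 to 0.47. Varying $k$ from 0 to 0.1 moves it from 0.49 to 0.51, and lowering $\beta$ to 0.3 changes it by less than 0.01.

\section{Discussion}

The percolation threshold and the completion of polymerization are different things. In the model, all of the boron is still in finite molecules at the threshold, and one ring in eight is a free trimer. At 510 K the trimer concentration there is 80\% of its maximum. At $x=0.36$ the finite molecules still hold a tenth to a half of the boron.

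A count that does not assume equilibrium points the same way. Let there be $M$ borate molecules and $L$ independent loops per boron atom. Summing the hydroxyl numbers $n+2-2c$ gives Euler's relation, $h=1+2M-2L$. For boroxol rings that share no boron atom, $L\ge f/3$, and thus $M\ge(h-1)/2+f/3$. A glass with $x=0.36$ and no molecular water can therefore be one macromolecule only if $f\le21/32$. If it retains the dry value $f=0.75$, it contains at least one finite molecule per 32 boron atoms.

The threshold is a line in the plane of composition and temperature, because cooling moves bridges into rings, where they no longer connect the network. At the liquidus the calculated threshold coincides with the limit of glass formation, $x=0.50$. We have not shown that one causes the other. The model also omits large loops. Three-connected nets in three dimensions percolate at $p\approx0.55$ instead of 1/2 \cite{tra}. As an estimate of this effect, using $p=0.55$ in Eq.\ (\ref{solution}) lowers $x_c$ to 0.47 at 510 K and to 0.36 at 330 K, a typical glass transition temperature of the water-rich glasses \cite{bru}. The value of Ref.\ \cite{bru} is thus close to the cold end of the line. A glass at that point would, however, consist almost entirely of finite molecules.

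Two further observations of Ref.\ \cite{bru} are consistent with the model. At 510 K the calculated trimer concentration has a broad maximum near $x=0.59$, and it stays within about a factor of two of that maximum from $x=0.4$ to 0.7. Molecular water was first detected between $x=0.576$ and 0.690. Its calculated volume fraction rises from 2\% to 6\% in this interval, so the apparent onset may be a detection limit.

The model does not reproduce the abrupt loss of the trimer line. At 510 K and $x=0.36$ it retains a third of the maximum trimer concentration. The measured spectra in this range come from quenched glasses with a fluorescent background, and the discrepancy may arise from those conditions or from unequal reactivities. If the loss is an equilibrium effect that outpaces the loss of molecular water, Eq.\ (\ref{drop}) places it inside the gel range.

The published series mixes glasses with melts at their different liquidus temperatures. It is therefore not an isotherm, and we have not applied Eqs.\ (\ref{bracket}) or (\ref{criterion}) to it. Our use of Eq.\ (\ref{nbar}) is less affected, since the liquidus is flat near the composition of B(OH)$_3$. The values in Table \ref{line} are model predictions, and they neglect four-coordinated boron. They could be tested with one series of spectra slightly above 510 K for $0.4\le x\le0.7$. A logarithmic plot of $I_t$ against $I_m$ would give $x_c$ through Eq.\ (\ref{simple}), with a predicted slope of about 0.4 at $x=0.50$.

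\section{Conclusions}

For any set of equilibrium constants, mass action implies that the percolation threshold of (B$_2$O$_3$)$_{1-x}$(H$_2$O)$_x$ is a global maximum of $I_t^{1+\gamma}/I_m^{3\gamma}$. For $\gamma\le1/3$ it lies between the maxima of $I_t^4/I_m^3$ and $I_t$. The same two uncalibrated lines bound the sol fraction, and the position of the monomer maximum fixes the degree of polymerization within narrow limits. For equally reactive hydroxyl groups the threshold is the only composition on the dry side of the monomer maximum at which Eq.\ (\ref{criterion}) becomes an equality. This model replaces the single critical composition by a line, running from $x\approx0.50$ in the melt at the liquidus to $x\approx0.39$ at 330 K. Finite molecules remain abundant well on the dry side of this line.

\end{document}
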